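\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{Problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\EE}{\mathbb E}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\HSp}{\mathrm{HSp}}
\newcommand{\bg}{\mathbf g}\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Simplicity or domination]{Simplicity or domination for smooth multi-frequency quasi-periodic (Hermitian)-symplectic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

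\begin{abstract}
Over a Diophantine translation of $\T^n$, $n\ge2$, every smooth $\Sp(2d,\R)$-cocycle is a $C^\infty$ limit of cocycles that have distinct Lyapunov exponents or a dominated splitting. The same holds for $\HSp(2d)$ and $\SL(m,\C)$ when $n\ge3$. This settles, for every $d$, the non-dominated case of the smooth multi-frequency version of a density problem of A. Avila.
\end{abstract}
\maketitle

\section{Introduction}

Can a given dynamical system be approximated by more hyperbolic ones? Linear cocycles are the usual testing ground for this question. Let $f$ be an ergodic automorphism of a probability space $(X,\mu)$, let $G\subset\GL(m,\C)$ be a Lie group, and let $A:X\to G$ be measurable and bounded. Put $A_T(x)=A(f^{T-1}x)\cdots A(x)$. The Lyapunov exponents and their partial sums are
$$L_i(A)=\lim_{T\to\infty}\frac1T\int\log\sigma_i(A_T)\,d\mu,\qquad L^i(A)=L_1(A)+\dots+L_i(A),$$
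where $\sigma_1\ge\dots\ge\sigma_m$ are the singular values. We consider two strong forms of hyperbolicity.
\begin{enumerate}
\item \textbf{Simple spectrum:} $L_1(A)>\dots>L_m(A)$.
\item \textbf{Domination:} a continuous cocycle over a compact base is \emph{$k$-dominated} if there are a continuous invariant splitting $E^+\oplus E^-$ with $\dim E^+=k$ and a time $T\geq1$ such that $\|A_Tv^+\|>\|A_Tv^-\|$ for all unit vectors $v^\pm\in E^\pm$ over the same point. It has a \emph{dominated splitting} if this holds for some $0<k<m$.
\end{enumerate}

What is known about the density of simple spectrum varies with the group, the base and the topology.
\begin{enumerate}
\item \textbf{Structure group.} Over any non-periodic base and in all usual regularity classes, the property $L_1>0$ is dense for $\SL(2,\R)$ by Avila \cite{Av}, and for the real and Hermitian symplectic groups by Xu \cite{Xu}. These proofs rest on Kotani theory. They produce one positive exponent, and Xu asks whether simplicity is dense as well.
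\item \textbf{Base dynamics.} The classical criteria for simplicity \cite{GR,GM,BnV,AV} need a random or hyperbolic base. Over a circle rotation one can complexify the phase instead. In this way Avila, Jitomirskaya and Sadel \cite{AJS} showed that, for an open dense set of complex analytic cocycles, the Oseledets splitting is trivial or dominated. On higher-dimensional tori there are whole homotopy classes without domination \cite{DK}.
\item \textbf{Regularity.} Simple spectrum is dense among bounded measurable cocycles \cite{Kn,AC}. In the $C^0$ topology, lack of domination can be used to make exponents collapse \cite{BoV}. Both kinds of perturbation are large in every smooth topology.
\end{enumerate}
In this paper, lack of domination is used to \emph{separate} exponents, by perturbations that are small in $C^\infty$.

\subsection{Main results}
Let $J=\left(\begin{smallmatrix}0&-I_d\\ I_d&0\end{smallmatrix}\right)$. The groups $\Sp(2d,\R)$ and $\HSp(2d)$ consist of the real, respectively complex, matrices with $M^*JM=J$. The following problem of Avila is recorded by Wang, Xu and Zhou \cite{WXZ}.

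\begin{Problem}\label{P1}
For $G=\Sp(2d,\R)$ or $\HSp(2d)$, is simple spectrum open and dense among analytic $G$-cocycles over an irrational rotation?
\end{Problem}

They give a positive answer within the set of $1$-regular or $2$-regular $\Sp(4,\R)$-cocycles. Regularity turns a gap between exponents into a dominated splitting, and their perturbations are made inside the resulting blocks. They leave open the irregular case, where no such splitting is available.

We treat the case without domination, for smooth cocycles with several frequencies and for all $d$. The base is $x\mapsto x+\alpha$ on $\T^n$, with $\alpha$ \emph{Diophantine}: $\|\langle k,\alpha\rangle\|_{\R/\Z}\ge c|k|^{-\tau}$ for some $c,\tau>0$ and all $k\in\Z^n\setminus\{0\}$.

\begin{theorem}\label{T1}
Let $\alpha\in\R^n$ be Diophantine. Suppose that $G=\Sp(2d,\R)$ and $n\ge2$, or that $G$ is $\HSp(2d)$ or $\SL(m,\C)$ and $n\ge3$. Then the cocycles that have simple spectrum or a dominated splitting are dense in $C^\infty(\T^n,G)$.
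\end{theorem}

This follows from a more precise statement, which also applies in the presence of domination. Consider a multiple exponent
$$L_k>L_{k+1}=\dots=L_{k+p}>L_{k+p+1},\qquad p\ge2 .$$
We call it \emph{isolated} if the cocycle is $k$-dominated and $(k+p)$-dominated. The conditions at $k=0$ and at $k+p=m$ are void. The Oseledets spaces of an isolated exponent form a smooth bundle $E$ of rank $p$. Gluing the ends of $E\times[0,1]$ by the cocycle gives its \emph{suspension} $\hat E$, a vector bundle over $\T^{n+1}$.

From now on $G$ is one of $\SL(m,\R)$, $\Sp(2d,\R)$, $\SL(m,\C)$, $\HSp(2d)$. We set $n_G=2$ for the first two groups and $n_G=3$ for the last two.

\begin{theorem}\label{T2}
Let $\alpha\in\R^n$ be Diophantine, $n\ge n_G$. Every $A\in C^\infty(\T^n,G)$ is a $C^\infty$ limit of cocycles whose Lyapunov exponents converge to those of $A$ and whose multiple exponents are all isolated. These cocycles can be chosen so that each multiple exponent, with Oseledets bundle $E$ of rank $p$, has the following properties.
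\begin{enumerate}
\item If $G=\Sp(2d,\R)$ or $\HSp(2d)$, the exponent is not zero.
\item If $G=\Sp(2d,\R)$ or $\SL(m,\R)$, then $p\ge3$ or $E$ has no invariant orientation.
\item If $G=\HSp(2d)$ or $\SL(m,\C)$, then $c_1(\hat E)\in H^2(\T^{n+1},\Z)$ is not divisible by $p$.
\end{enumerate}
\end{theorem}

Thus for complex cocycles only a Chern class can obstruct the density of simple spectrum. For real cocycles we obtain the following consequences. The \emph{degree} of $A:\T^n\to\Sp(2d,\R)$ is the homomorphism that it induces on fundamental groups.

\begin{corollary}\label{C1}
Let $\alpha\in\R^n$ be Diophantine, $n\ge2$. Every $A\in C^\infty(\T^n,\Sp(4,\R))$ is a limit of cocycles with simple spectrum, or of $2$-dominated cocycles whose unstable bundle has no invariant orientation. Simple spectrum is dense among the cocycles of non-zero degree.
\end{corollary}

\begin{corollary}\label{C2}
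Let $\alpha\in\R^n$ be Diophantine, $n\ge\max(2,2d-1)$. Then simple spectrum is dense in each of infinitely many connected components of $C^\infty(\T^n,\Sp(2d,\R))$.
\end{corollary}

\begin{remark}
Theorem \ref{T2} without item (3), and hence Theorem \ref{T1} for the two symplectic groups, is proved for the larger class of bases in Section \ref{base}. It includes Diophantine skew-shifts.
\end{remark}

Our results do not answer Problem \ref{P1} as stated: the perturbations are not analytic, we need $n\ge2$, and we do not claim openness. Nor do we remove the real exceptions in item (2). The proof of Theorem \ref{T2} shows that the full density of simple spectrum in $C^\infty(\T^n,\Sp(2d,\R))$, $n\geq2$, would follow from a positive answer to the next problem. It is a version of Avila's question on $\SL(3,\R)$, also recorded in \cite{WXZ}.

\begin{Problem}
Is every smooth cocycle on a real vector bundle of rank at least two, over a Diophantine translation, a limit of cocycles with at least two distinct exponents?
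\end{Problem}

\subsection{Lyapunov exponents and first return matrices}
The proofs use a tool that is valid over any base. It says that after a perturbation supported on a set $Y$, the exponents can be read off from a single return to $Y$. For $M\in G$ put $u_i(M)=\log\|\Lambda^iM\|$, and let $A_Y(x)$ be the product of $A$ along the orbit of $x\in Y$ up to its first return to $Y$.

\begin{theorem}\label{T3}
There are a constant $C$ and a smooth family of curves $\Phi_\xi:\R\to G$ with $\Phi_\xi(0)=I$, indexed by a compact Lie group, with the following property. Let $f$ be an ergodic automorphism and $A:X\to G$ bounded and measurable. Let $\chi:X\to[0,1]$ be measurable, with $Y=\{\chi>0\}$ of positive measure, and let $0<\epsilon<1/2$. If $\xi$ and $t\in[0,\epsilon]$ are independent and uniformly distributed, then
$$\EE\sum_{i}\Big|L^i\big(A\,\Phi_\xi(t\chi)\big)-\int_Yu_i(A_Y)\,d\mu\Big|\le C\int_Y\log\frac1{\epsilon\chi}\,d\mu .$$
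\end{theorem}

This is a quantitative form, for all exterior powers at once, of Herman's subharmonicity argument \cite{He}. The idea of applying that argument to an induced cocycle is due to Knill \cite{Kn}; see also \cite{AC}.

\subsection{Difficulty, ideas of the proof}

\subsubsection{Many tangencies along one orbit}
A $C^r$-small perturbation on a ball of radius $\delta$ has amplitude less than $\delta^r$. Theorem \ref{T3} then loses about $r\log(1/\delta)$ at each visit. To open the $j$-th gap, we therefore need a product for which $\log(\sigma_j/\sigma_{j+1})$ is a \emph{large} multiple of $\log(1/\delta)$ on such a ball.

Suppose that a neighbouring gap $k=j\pm1$ is open but not dominated. A small perturbation creates a \emph{tangency}: the $k$-plane expanded by the past meets the $(m-k)$-plane contracted by the future. The $k$-th exterior power loses norm there, and this makes $\sigma_j/\sigma_{j+1}$ large. One tangency, however, gains only a fixed multiple of $\log(1/\delta)$.

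Tangency has codimension one or two. When $n\ge n_G$, we can therefore create a whole continuum of tangencies (Section \ref{S5}). We select $q$ of them, take an orbit that passes very close to each in turn, and move them onto this orbit (Section \ref{S6}). The gain is multiplied by $q$ while $\delta$ stays the same.

Tangencies are the critical points of Young \cite{Yo}. For one-frequency $\SL(2,\R)$-cocycles, they have been flattened to lower the exponent \cite{WY} and eliminated to obtain uniform hyperbolicity \cite{WX}. Combining tangencies into a more degenerate one is an idea from homoclinic bifurcation theory \cite{GST}, and our pointwise perturbations follow Franks \cite{Fr}.

\subsubsection{Isolated exponents}
An isolated exponent can be studied on its own bundle (Section \ref{S7}). Items (1) and (2) come from the regularization method of \cite{Av,Xu}, which we carry out for bundles that need not be trivial. For item (3), Theorem \ref{T3} shows that persistent multiplicity forces polynomial growth on a complex strip. This yields an almost invariant section, which is bounded below by an argument from the theory of almost reducibility \cite{AJ}. See \cite{IM} for recent work on that theory for analytic matrix cocycles.

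\section{Preliminaries}

\subsection{The base}\label{base}
Let $f$ be a $C^\infty$ diffeomorphism of a closed connected Riemannian $n$-manifold $X$, preserving a probability $\mu$ with positive smooth density. We call $f$ \emph{Diophantine} if there is $a\ge1$ such that the following hold for all $x$ and all large $T$.
\begin{itemize}
\item[(D1)] $\|Df^s\|\le T^a$ for $|s|\le T$, and the derivatives of $f^s$ of each higher order grow at most polynomially in $|s|$.
\item[(D2)] The points $f^sx$, $0\le s\le T$, are at mutual distance at least $T^{-a}$.
\item[(D3)] $\big|\frac1T\sum_{0\le s<T}\psi(f^sx)-\int\psi\,d\mu\big|\le T^{-1/a}\|\psi\|_{\rm Lip}$ for every Lipschitz function $\psi$.
\end{itemize}
Such an $f$ is uniquely ergodic. Applying (D3) to $\max(0,\tau-d(\cdot,z))$ and enlarging $a$, we may also assume:
\begin{itemize}
\item[(D4)] For small $\tau$, every orbit segment of length at least $\tau^{-a}$ meets every ball of radius $\tau$.
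\end{itemize}
Diophantine translations are examples, and so are the skew-shifts $(x_1+\alpha,x_2+x_1,\dots,x_n+x_{n-1})$ with $\alpha\in\R$ Diophantine. In both cases (D1) and (D2) are immediate. For (D3), replace $\psi$ by a Fej\'er mean and use geometric sums, respectively Weyl's inequality.

\subsection{Singular values}
For the symplectic groups we put $m=2d$ and reverse the order of the last $d$ basis vectors. In all four cases $K=G\cap\mathrm U(m)$ is connected and contains an antidiagonal matrix. Each $M\in G$ can be written
$$M=R\operatorname{diag}(\sigma_1,\dots,\sigma_m)S,\qquad R,S\in K .$$
We have $u_i\ge0$ and $u_0=u_m=0$. The gaps of a matrix and of a cocycle are
$$\gamma_i(M)=\log\frac{\sigma_i}{\sigma_{i+1}}=(2u_i-u_{i-1}-u_{i+1})(M),\qquad\Gamma_i(A)=L_i(A)-L_{i+1}(A).$$
Let $\mathcal I=\{1,\dots,m-1\}$ for the special linear groups. For the symplectic groups $\gamma_i=\gamma_{m-i}$, and we let $\mathcal I=\{1,\dots,d\}$.

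Let $\Delta_i$ be the leading principal minor of order $i$. Given two matrices $M_\pm$ with factors $R_\pm,S_\pm$, put $W=S_+R_-$. Separating the top singular direction of each $\Lambda^iM_\pm$ from the others gives
\begin{equation}\label{angle}
|\Delta_i(W)|\le\frac{\|\Lambda^i(M_+M_-)\|}{\|\Lambda^iM_+\|\,\|\Lambda^iM_-\|}\le|\Delta_i(W)|+e^{-\gamma_i(M_+)}+e^{-\gamma_i(M_-)} .
\end{equation}

\subsection{Domination and uniform upper bounds}
By \cite{BG}, $A$ is $k$-dominated if and only if there are $c,C>0$ with $\gamma_k(A_T(x))\ge cT-C$ for all $x$ and $T\geq0$. For the symplectic groups, $k$-domination and $(m-k)$-domination are therefore equivalent. If $A$ is smooth, so are its dominated bundles, by (D1) and the invariant section theorem \cite{HPS}. The functions $L^i$ are upper semicontinuous in the $C^0$ topology.

For a sequence $\bg=(g_s)$ in $G$, write
$$A^{\bg}_{[s,t)}(x)=A(f^{t-1}x)g_{t-1}\cdots A(f^sx)g_s .$$

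\begin{lemma}\label{upper}
Let $A$ be smooth. As $\ell\to\infty$, uniformly in $x$, in $0\le s\le t\le3\ell$ and in sequences with $\sup_s\|g_s-I\|\le1/\ell$, the matrix $\Lambda^iA^{\bg}_{[s,t)}(x)$ and its derivative in $x$ have norm at most $e^{(t-s)L^i(A)+o(\ell)}$.
\end{lemma}
\begin{proof}
Given $\eta>0$, unique ergodicity provides $N$ with $u_i(A_N(x))<N(L^i(A)+\eta)$ for all $x$ \cite{Fu}. For large $\ell$ the perturbed products of length $N$ obey the same bound, and the first claim follows by submultiplicativity. The second follows from the first, the product rule and (D1).
\end{proof}

\subsection{Pointwise perturbations}\label{franks}
Fix a smooth function $\chi_0:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$, is positive exactly on $[0,1)$, and satisfies $\int_0^1|\log\chi_0|<\infty$. For a small ball $B=B(z,\rho)$ put $\chi_B=\chi_0(d(z,\cdot)/\rho)$. Then
$$\|\chi_B\|_{C^r}\le C_r\rho^{-r},\qquad\int_B|\log\chi_B|\,d\mu\le C\mu(B).$$
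Suppose that the balls $B_l=B(z_l,\rho)$ are disjoint and that $g_l\in G$ satisfy $\|g_l-I\|\le\epsilon\le\rho^r$, $r\geq1$. The cocycle $A\exp(\sum_l\chi_{B_l}\log g_l)$ equals $Ag_l$ on $B(z_l,\rho/2)$ and equals $A$ outside the balls. Its $C^r$ distance to $A$ is at most $C_r\epsilon\rho^{-r}\|A\|_{C^r}$, whatever the number of balls.

\section{Opening gaps in the Lyapunov spectrum}

We state three perturbation results and deduce the main theorems from them. The first is the heart of the paper.

\begin{proposition}\label{open}
Let $f$ be Diophantine, $n\ge n_G$ and $A\in C^\infty(X,G)$. Let $j,k\in\mathcal I$ with $|j-k|=1$. Suppose that $\Gamma_k(A)>0$ and that $A$ is not $k$-dominated. Then $A$ is a $C^\infty$ limit of cocycles with $\Gamma_j>0$ whose Lyapunov exponents converge to those of $A$.
\end{proposition}

The next statement is due to Avila \cite{Av} and Xu \cite{Xu} when the bundle is trivial.

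\begin{proposition}\label{symp}
Let $f$ be Diophantine. Let $E\ne0$ be a smooth real symplectic bundle, or a smooth Hermitian-symplectic bundle of signature zero. Among smooth cocycles on $E$ that preserve the form, those with a positive exponent are $C^\infty$ dense.
\end{proposition}

\begin{proposition}\label{cplx}
Let $f$ be a Diophantine translation of $\T^n$, $n\ge1$. Let $A$ be a smooth cocycle on a complex bundle $E$ of rank $p\ge2$. If $p$ divides $c_1(\hat E)$, then $A$ is a $C^\infty$ limit of cocycles on $E$ with at least two distinct exponents.
\end{proposition}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Fix $r$ and $\varepsilon>0$. Among the smooth cocycles $A'$ with $\|A'-A\|_{C^r}<\varepsilon$ and $|L_i(A')-L_i(A)|<\varepsilon$ for all $i$, choose one with the largest number of distinct exponents. Then a cocycle that is close enough to $A'$, and whose exponents are close enough to those of $A'$, has the same multiplicities as $A'$.

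Suppose that a multiple exponent of $A'$ is not isolated. Then there are adjacent indices $j,k$ such that $\Gamma_j(A')=0$, $\Gamma_k(A')>0$ and $A'$ is not $k$-dominated. In the symplectic cases we may assume $j,k\le d$ by symmetry. Proposition \ref{open} now contradicts the choice of $A'$.

Let $E$ be the bundle of a multiple exponent. Small smooth perturbations of $A'|_E$ extend to perturbations of $A'$ in $C^\infty(X,G)$ as follows.
\begin{itemize}
\item For the special linear groups, keep $A'$ on the invariant complement of $E$, and divide by the $m$-th root of the determinant that is close to $1$.
\item For a symplectic group and a non-zero exponent, $E$ is isotropic, and the form puts it in duality with the bundle $E'$ of the opposite exponent. Act on $E'$ by the inverse adjoint, and keep $A'$ on the symplectic complement of $E\oplus E'$.
\item For a symplectic group and the exponent zero, the symplectic complement of $E$ is the sum of the stable and unstable bundles. These are isotropic, so the form is non-degenerate on $E$, of signature zero in the Hermitian case (compare \cite[Sections 3 and 5]{WXZ}). Here we allow only perturbations that preserve the form, and keep $A'$ on the complement.
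\end{itemize}
As the perturbation tends to zero, the exponents on $E$ converge to the multiple exponent, because the largest is upper semicontinuous and their sum is continuous. By the choice of $A'$, all small perturbations of this kind have a single exponent on $E$.

Item (1) now follows from Proposition \ref{symp}, and item (3) from Proposition \ref{cplx}. If $E$ is a real plane bundle with an invariant orientation, then $A'|_E$ divided by the square root of its Jacobian is symplectic. So Proposition \ref{symp} also gives item (2). This proves Theorem \ref{T2}.

If $A'$ has a multiple exponent and no dominated splitting, then $E$ is the whole space and the exponent is zero. Item (1) excludes this for the symplectic groups. Item (3) excludes it for $\SL(m,\C)$, where $c_1(\hat E)=0$. This proves Theorem \ref{T1}.\qed

\subsection{Proof of Corollaries \ref{C1} and \ref{C2}}
The first assertion of Corollary \ref{C1} follows from items (1) and (2).

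For $A:\T^n\to\Sp(2d,\R)$, let $V$ be the suspension of the whole space. It is a symplectic bundle, and its Chern classes depend only on the homotopy class of $A$. Let $j$ be the largest odd integer with $j\le d$. We claim that simple spectrum is dense in that class if $c_j(V)\ne0$ and $c_i(V)=0$ for all odd $i<j$.

Otherwise, by Theorem \ref{T2}, the class contains a $k$-dominated cocycle with $2\le k\le d$. Then $V\cong(\hat E^+\otimes\C)\oplus V'$, where $V'$ has complex rank $d-k<j$. The odd Chern classes of $\hat E^+\otimes\C$ are torsion, so they vanish on $\T^{n+1}$. The Whitney formula gives $c_j(V')=c_j(V)\ne0$, which is impossible in rank less than $j$.

For $d=2$, the condition $c_1(V)\ne0$ says that the degree is non-zero. For general $d$, compose a projection $\T^n\to\T^{2j-1}$, a map of degree one onto $S^{2j-1}$, and a non-zero element of $\pi_{2j-1}(\mathrm U(d))\cong\Z$. Then $V$ is pulled back from $S^{2j}$. By Bott's theorem $c_j(V)$ is non-zero and distinguishes these classes.\qed

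\section{Proof of Theorem \ref{T3}}

The Lie algebra of $G$ contains a matrix $\mathcal N$ with entries $\pm1$ on the superdiagonal and zeros elsewhere. For $\xi=(g,h)\in K\times K$ set
$$\Phi_\xi(s)=g\,e^{s\mathcal N}g^{-1}\,h\,e^{s\mathcal N}h^{-1}.$$
Expectations are taken over $(\xi,t)\in K^2\times[0,\epsilon]$, where $\epsilon<1/2$.

\begin{lemma}\label{product}
There is $C=C(G)$ such that, for all $M_1,\dots,M_q\in G$ and $\chi_1,\dots,\chi_q\in(0,1]$, the product $\Pi=M_q\Phi_\xi(t\chi_q)\cdots M_1\Phi_\xi(t\chi_1)$ satisfies
$$\EE\sum_i\Big|u_i(\Pi)-\sum_lu_i(M_l)\Big|\le C\sum_l\log\frac1{\epsilon\chi_l}.$$
\end{lemma}
\begin{proof}
Fix $0<i<m$. Since $u_i(\Pi)\le\sum_lu_i(M_l)+Cq$, it suffices to bound $\EE\,u_i(\Pi)$ from below. Let matrices act on $i$-vectors, and put
$$e^+=e_1\wedge\dots\wedge e_i,\qquad e^-=e_{m-i+1}\wedge\dots\wedge e_m,\qquad\varphi(M)=\langle Me^+,e^-\rangle .$$
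The polynomial $\Lambda^ie^{s\mathcal N}$ has degree $D=i(m-i)$, and its leading coefficient is the rank one map $c\langle\,\cdot\,,e^-\rangle e^+$ with $c\ne0$. Indeed, $\mathcal N$ acts as a derivation that lowers the sum of the indices by one, and its entries are non-negative after changing the signs of some basis vectors. Consequently $p(t)=\langle\Pi\,he^-,he^-\rangle$ is a polynomial of degree at most $2Dq$, in which the coefficient of $t^{2Dq}$ is
$$\prod_{l=1}^qc^2\chi_l^{2D}\,\varphi(g^{-1}h)\,\varphi(h^{-1}M_lg).$$

The functions $F(g,h)=\varphi(h^{-1}Mg)$ lie in a fixed finite-dimensional space of real-analytic functions on the compact connected manifold $K^2$. On such a space $\int\log|F|\ge\log\sup|F|-C$, by Cartan's estimate and compactness. The singular value decomposition gives $\sup|F|=\|\Lambda^iM\|$. Hence
$$\EE\log|\varphi(h^{-1}M_lg)|\ge u_i(M_l)-C,\qquad\EE\log|\varphi(g^{-1}h)|\ge-C .$$
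Now factor $p$ into linear terms, and use $\frac1\epsilon\int_0^\epsilon\log|t-z|\,dt\ge\log(\epsilon/2e)$ for $z\in\C$. We obtain
$$\EE\,u_i(\Pi)\ge\EE\log|p|\ge\sum_l\big(u_i(M_l)+2D\log(\epsilon\chi_l)-C\big),$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The first return matrix of $A\Phi_\xi(t\chi)$ is $A_Y\Phi_\xi(t\chi)$. Let $\Pi_q(x)$ be the product of $q$ consecutive ones. By the theorems of Kingman and Kac, $L^i(A\Phi_\xi(t\chi))=\lim_q\frac1q\int_Yu_i(\Pi_q)\,d\mu$. Apply Lemma \ref{product} for each $x\in Y$, integrate over $Y$, divide by $q$, and use Fatou's lemma.
\end{proof}

By subadditivity we always have
\begin{equation}\label{sub}
\int_Yu_i(A_Y)\,d\mu\ge L^i(A).
\end{equation}

\begin{corollary}\label{crit}
Let $f$ be Diophantine, let $B$ be a small ball such that $B,fB,\dots,f^TB$ are disjoint, and put $\chi=\chi_B+\chi_B\circ f^{-T}$. For $0<\epsilon<1/2$ there is $A'=A\Phi_\xi(t\chi)$ with $0\le t\le\epsilon$ such that, for all $i$,
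$$\Gamma_i(A')\ge\int_B\gamma_i(A_T)\,d\mu-C\mu(B)\log\frac1\epsilon,\qquad L^i(A')\ge L^i(A)-C\mu(B)\log\frac1\epsilon .$$
The constant $C$ does not depend on $A$, $B$, $T$ or $\epsilon$.
\end{corollary}
\begin{proof}
Here $Y=B\cup f^TB$, and $A_Y=A_T$ on $B$. Use Theorem \ref{T3}, the inequality $\gamma_i(A_Y)\ge0$ on $f^TB$, and \eqref{sub}.
\end{proof}

\section{A continuum of tangencies}\label{S5}

In this section and the next we assume the hypotheses of Proposition \ref{open}, and write $L^i=L^i(A)$ and $\Gamma=\Gamma_k(A)>0$.

\begin{proposition}\label{many}
There are $\kappa\ge1$ and $\epsilon_0>0$, depending only on $G$, and $C=C(X)$ such that the following holds. Given $P\ge1$ and $\eta>0$, there are arbitrarily large $\ell$ for which one can find
\begin{itemize}
\item a point $x_0$ and an integer $b\in[\ell,2\ell]$,
\item a sequence $\bg=(g_s)_{0\le s<3\ell}$ in $G$ with $\|g_s-I\|\le\ell^{-P}$,
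\item a connected set $\mathcal C\subset B(x_0,e^{-\eta\ell})$ of diameter at least $e^{-\eta\ell}/C$,
\end{itemize}
with this property: for every $x\in\mathcal C$ and $0<\epsilon<\epsilon_0$ there is $h\in K$ with $\|h-I\|\le\epsilon$ and
\begin{equation}\label{gain}
\gamma_j\big(A^{\bg}_{[b,3\ell)}(x)\,h\,A^{\bg}_{[0,b)}(x)\big)\ge\frac{\Gamma\ell}2-2\kappa\log\frac1\epsilon .
\end{equation}
\end{proposition}

\subsection{The geometry of tangencies}
Let $E_0$ be the span of $e_1,\dots,e_k$, and let $\mathcal G=KE_0$ be its orbit in the Grassmannian. We measure distances in $\mathcal G$ by orthogonal projections. For $E,F\in\mathcal G$, let $\Delta(E,F)$ be the modulus of the inner product of their unit $k$-vectors. If $\gamma_k(M)>0$, the plane $U(M)=RE_0$ is well defined and continuous in $M$. In the notation of \eqref{angle},
$$|\Delta_k(W)|=\Delta\big(U(M_-),U(M_+^*)\big).$$

\begin{lemma}\label{geom}
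There are $\kappa\ge1$ and $n_0<n_G$ such that the following hold for all small $\epsilon>0$.
\begin{enumerate}
\item[(a)] If $W\in K$ and $\Delta_k(W)=0$, there is $W'\in K$ with $\|W'-W\|\le\epsilon$, $\Delta_k(W')=0$ and $|\Delta_j(W')|\ge\epsilon^\kappa$.
\item[(b)] Let $E,F\in\mathcal G$ with $\Delta(E,F)\le\epsilon^\kappa$. There is a continuous map $h$ from the closed unit ball of $\R^{n_0}$ to $K$, with $\|h(t)-I\|\le\epsilon$, such that $\Delta(h(t)E',F')=0$ has exactly one solution $t$ whenever $E',F'\in\mathcal G$ are within $\epsilon^\kappa$ of $E,F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal P^+$ and $\mathcal P^-$ be the upper and lower triangular subgroups of $G$. We use the Bruhat decomposition $G=\bigsqcup_w\mathcal P^-w\mathcal P^+$. The closure of a cell in the usual topology is the union of the cells with $w'\ge w$ \cite[\S3]{BT}. The Weyl group is generated by reflections $s_i$, $i\in\mathcal I$. On the cell of $w$, the minor $\Delta_i$ has no zeros if $w$ preserves $\{1,\dots,i\}$. Otherwise $w\ge s_i$, and $\Delta_i$ vanishes identically there. Thus $\{\Delta_k=0\}$ is the closure of the cell of $s_k$, and $\Delta_j\ne0$ on that cell.

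The codimension $n_0$ of this cell is the real dimension of the corresponding root space. It is $1$ for $\SL(m,\R)$ and $\Sp(2d,\R)$, and at most $2$ for the other two groups. By the Iwasawa decomposition these facts pass to $K$. So the compact set $Z=\{W\in K:\Delta_k(W)=0\}$ has an open dense subset $Z^\circ$ that is a submanifold of codimension $n_0$ and on which $\Delta_j\ne0$.

Fix $\epsilon$. We first prove both statements with $\epsilon^\kappa$ replaced by some $\delta>0$. For (a), take a finite subset of $Z^\circ$ that is $\epsilon$-dense in $Z$.

For (b), suppose first that $E=RE_0$ and $F=S^{-1}E_0$ with $SR\in Z$. Choose $h_0\in K$ within $\epsilon/2$ of $I$ such that $Sh_0R\in Z^\circ$. Let $\pi_K$ be the nearest point projection onto $K$, and take
\begin{equation}\label{disc}
h(t)=\pi_K(h_0+\lambda t),\qquad\lambda:\R^{n_0}\to T_{h_0}K\ \text{ linear}.
\end{equation}
For a suitable small $\lambda$ we have $\|h(t)-I\|\le\epsilon$, and the disc $Sh(t)R$ meets $Z$ only at $t=0$, transversally. By the implicit function theorem, the same $h$ works for all pairs in a neighbourhood of $(E,F)$. Finitely many such neighbourhoods cover the compact set $\{\Delta=0\}$, and this gives $\delta$.

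Restrict $h$ in (b) to maps of the form \eqref{disc}. By the Tarski--Seidenberg theorem, the set of $(\epsilon,\delta)\in(0,1)^2$ for which both statements hold is semialgebraic. It is stable under decreasing $\delta$. The supremum of the admissible $\delta$ is thus a positive semialgebraic function of $\epsilon$, and such a function exceeds a power of $\epsilon$ near $0$ \cite[Chapter 2]{BCR}.
\end{proof}

The dimension of the base enters through the following classical fact.

\begin{lemma}\label{fiber}
If $n_0<n$, every continuous map $[0,1]^n\to\R^{n_0}$ is constant on some connected set that meets two opposite faces.
\end{lemma}
\begin{proof}
Cover $\R^{n_0}$ by open sets of diameter less than $\varepsilon$, with multiplicity at most $n_0+1\le n$. The components of their preimages form an open cover of the cube with multiplicity at most $n$. By Lebesgue's covering theorem, one of them meets two opposite faces. Take a Hausdorff limit of the closures of such components as $\varepsilon\to0$.
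\end{proof}

\subsection{Restoring the growth along an orbit}

\begin{lemma}\label{clean}
Fix $P\ge1$. For every $x$ there is a sequence $\bg$ with $\|g_s-I\|\le\ell^{-P}$ and
$u_k(A^{\bg}_{[0,3\ell)}(x))\ge3\ell L^k-o(\ell)$, where $o(\ell)$ is uniform in $x$.
\end{lemma}
\begin{proof}
Fix a large $\omega$, and put $N=\lfloor\omega\log\ell\rfloor$ and $\beta=1/(3a\omega)$. Let
$$F=e^{-NL^k}\|\Lambda^kA_N\|,\qquad\psi=\min\big(1,\max(0,2-e^{\beta N}F)\big).$$
By Kingman's theorem, $\int\psi\,d\mu\to0$ as $\ell\to\infty$. By Lemma \ref{upper}, $\|\psi\|_{\rm Lip}\le e^{2\beta N}\le\ell^{2/(3a)}$. So (D3) shows that $F(f^sx)\ge e^{-\beta N}$ for all but $o(\ell)$ of the times $s\in[0,3\ell)$.

Cut $[0,3\ell)$ into blocks along a residue class modulo $N$ that contains only $o(\ell/N)$ exceptional times. The products $M_l$ of $A$ over these blocks satisfy $\sum_lu_k(M_l)\ge3\ell(L^k-\beta)-o(\ell)$. Put $g_s=\Phi_\xi(t)$ at the first site of each block, and $g_s=I$ elsewhere. By Lemma \ref{product} with $\epsilon=\ell^{-P-1}$, some choice of $(\xi,t)$ gives
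$$u_k(A^{\bg}_{[0,3\ell)}(x))\ge3\ell(L^k-\beta)-CP\ell/\omega-o(\ell).$$
Since $\omega$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{many}}
Put $P'=\kappa(P+1)+2$.

\smallskip
\textbf{Step 1: A near tangency between two products of full growth.}
Since $A$ is not $k$-dominated, there are arbitrarily large $\ell$ and points $x_0$ with $\gamma_k(A_\ell(f^\ell x_0))\le\Gamma\ell/2$. Lemma \ref{upper}, applied to $u_{k-1}$ and $u_{k+1}$, then gives
\begin{equation}\label{bad}
u_k(A_\ell(f^\ell x_0))\le\ell L^k-\Gamma\ell/4+o(\ell).
\end{equation}
Take the sequence given by Lemma \ref{clean} for $x_0$ and $P'$. We replace $g_\ell,\dots,g_{2\ell-1}$ by $I$, one at a time. Let $\Pi_s$ be the product over $[0,3\ell)$ just before $g_s$ is replaced, and let $\Pi_{2\ell}$ be the final product. Write $\Pi_s=M_+M_-$, where $M_-$ is the product over $[0,s)$, and put
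$$\theta_s=\frac{\|\Lambda^k\Pi_s\|}{\|\Lambda^kM_+\|\,\|\Lambda^kM_-\|}.$$
We have $\Pi_{s+1}=M_+g_s^{-1}M_-$. Hence $\theta_s\ge\ell^{2-P'}$ implies $\|\Lambda^k\Pi_{s+1}\|\ge(1-C\ell^{-2})\|\Lambda^k\Pi_s\|$.

This cannot happen at all $\ell$ steps. Indeed $u_k(\Pi_\ell)\ge3\ell L^k-o(\ell)$, whereas $u_k(\Pi_{2\ell})\le3\ell L^k-\Gamma\ell/4+o(\ell)$ by \eqref{bad} and Lemma \ref{upper}. Let $b$ be the first index with $\theta_b<\ell^{2-P'}$. Then $u_k(\Pi_b)\ge3\ell L^k-o(\ell)$.

Let $\bg$ be the sequence at this moment, and set
$$M_-(x)=A^{\bg}_{[0,b)}(x),\qquad M_+(x)=A^{\bg}_{[b,3\ell)}(x).$$
Their lengths $\ell_\pm$ lie in $[\ell,2\ell]$. Lemma \ref{upper} bounds each of $u_k(M_\pm(x_0))$ from above, and their sum is at least $u_k(\Pi_b)$. Therefore $u_k(M_\pm(x_0))=\ell_\pm L^k+o(\ell)$.

\smallskip
\textbf{Step 2: Exact tangency on a connected set.}
Let $d(x,x_0)\le e^{-\eta\ell}$. The derivative bound in Lemma \ref{upper} gives, for large $\ell$,
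$$\|\Lambda^kM_\pm(x)-\Lambda^kM_\pm(x_0)\|\le e^{-\eta\ell/2}\|\Lambda^kM_\pm(x_0)\| .$$
Together with the upper bounds for $u_{k\pm1}$, this yields
\begin{equation}\label{sides}
\gamma_k(M_\pm(x))\ge\Gamma\ell-o(\ell).
\end{equation}
So the top singular value of $\Lambda^kM_\pm(x)$ is far from the others. The planes $E(x)=U(M_-(x))$ and $F(x)=U(M_+(x)^*)$ are therefore continuous in $x$ and stay within $Ce^{-\eta\ell/2}$ of their values at $x_0$. By \eqref{angle},
$$\Delta(E(x_0),F(x_0))\le\theta_b\le\ell^{-\kappa(P+1)} .$$

Apply Lemma \ref{geom}(b) with $\epsilon=\ell^{-P-1}$. For each $x$ in the ball there is a unique $t(x)$ with $\Delta(h(t(x))E(x),F(x))=0$. The map $x\mapsto t(x)$ is bounded and has closed graph, so it is continuous. By Lemma \ref{fiber}, it takes a constant value $t_*$ on a connected set $\mathcal C$ of diameter at least $e^{-\eta\ell}/C$.

Replace $g_b$ by $g_bh(t_*)$, which is within $\ell^{-P}$ of $I$. This replaces $M_+(x)$ by $M_+(x)h(t_*)$ and preserves \eqref{sides}. For every $x\in\mathcal C$, the matrix $W=S_+R_-$ now satisfies $\Delta_k(W)=0$.

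\smallskip
\textbf{Step 3: The neighbouring gap.}
Let $x\in\mathcal C$. Take $W'$ from Lemma \ref{geom}(a) and write $W'=S_+hR_-$, so that $\|h-I\|\le\epsilon$. By \eqref{angle} and \eqref{sides}, the product $M=M_+hM_-$ satisfies
\begin{align*}
u_j(M)&\ge u_j(M_+)+u_j(M_-)-\kappa\log(1/\epsilon),\\
u_k(M)&\le u_k(M_+)+u_k(M_-)-\Gamma\ell/2 .
\end{align*}
For the other neighbour $k'$ of $j$ we have $u_{k'}(M)\le u_{k'}(M_+)+u_{k'}(M_-)$. Since $\gamma_j=2u_j-u_k-u_{k'}$ and $\gamma_j(M_\pm)\ge0$, we obtain \eqref{gain}.\qed

\section{Proof of Proposition \ref{open}}\label{S6}

Fix $r\ge1$. We shall choose a small $\eta>0$ and a large integer $q$, both independent of $\ell$. We then let $\ell\to\infty$ along the values given by Proposition \ref{many} with $P=3a^2r+1$. The constants $C$ and $C_0$ may depend on $G,f,A,r$, but not on $\eta,q,\ell$. The scales are
$$\rho_0=\ell^{-3a^2},\qquad\rho=e^{-2\eta\ell},\qquad\tau=\rho^{r+1},\qquad\sigma=\tau^{3a^2},\qquad\delta=e^{-2C_0\ell}.$$
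Here $C_0\ge2$ is so large that every cocycle $A'$ with $\|A'-A\|_{C^1}\le1$ satisfies
\begin{equation}\label{robust}
\|A'_{3\ell}(x)^{-1}A'_{3\ell}(x')-I\|\le1/2\qquad\text{when }d(x,x')\le e^{-C_0\ell}.
\end{equation}
We make five perturbations. The $C^r$ size of each tends to zero as $\ell\to\infty$.

\smallskip
\textbf{Step 1: Creating the tangencies.}
By (D2), the balls $B(f^sx_0,\rho_0)$, $0\le s<3\ell$, are disjoint. Let $\Omega$ be their union. Section \ref{franks} gives a cocycle $A^{(1)}$ that equals $Ag_s$ on $B(f^sx_0,\rho_0/2)$ and equals $A$ outside $\Omega$, with $\|A^{(1)}-A\|_{C^r}\le C/\ell$. By (D1), we have $A^{(1)}(f^sx)=A(f^sx)g_s$ for $x\in\mathcal C$ and $0\le s<3\ell$.

\smallskip
\textbf{Step 2: Moving $q$ tangencies onto one orbit.}
Since $\mathcal C$ is connected, it contains points $x_1,\dots,x_q$ at mutual distance at least $e^{-\eta\ell}/(Cq)$. Put $y=x_1$. By (D4) there are times $0=t_1<\dots<t_q$ with
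$$3\ell<t_{\nu+1}-t_\nu\le2\tau^{-a},\qquad y_\nu:=f^{t_\nu}y\in B(x_\nu,\tau).$$
Let $T=t_q+3\ell$. For large $\ell$ we have $T\le\tau^{-2a}$.

The balls $B(f^sy_\nu,\rho)$, for $0\le s<3\ell$ and $1\le\nu\le q$, are disjoint and contained in $\Omega$. Indeed, those with different $s$ lie in different balls of Step 1. For equal $s$, (D1) shows that the centres are at distance at least $(3\ell)^{-a}(e^{-\eta\ell}/(Cq)-2\tau)>2\rho$.

Let $h_\nu$ be given by Proposition \ref{many} for $x=x_\nu$ and $\epsilon=\tau$. Perturb $A^{(1)}$ in these balls, as in Section \ref{franks}, to a cocycle $A^{(2)}$ with
$$A^{(2)}(f^sy_\nu)=A^{(1)}(f^sx_\nu)\quad(s\ne b),\qquad A^{(2)}(f^by_\nu)=A^{(1)}(f^bx_\nu)h_\nu .$$
The values move by at most $C\ell^a\tau$, so the perturbation has $C^r$ size at most $C\ell^a\rho$. If $\eta$ is small, \eqref{gain} gives
\begin{equation}\label{each}
\gamma_j\big(A^{(2)}_{3\ell}(y_\nu)\big)\ge\Gamma\ell/3,\qquad1\le\nu\le q .
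\end{equation}

\smallskip
\textbf{Step 3: Recovering the exponents.}
Lyapunov exponents need not be continuous, so the first two steps may have changed them a great deal. Let $Y=B(f^{-1}x_0,\ell^{-2a})$. By (D2) it is disjoint from $\Omega$, and by (D4) its return times are at most $2\ell^{2a^2}$. The points of $Y$ that visit $\Omega$ before returning form a set of measure at most $\mu(\Omega)$. Hence
$$\Big|\int_Yu_i(A^{(2)}_Y)\,d\mu-\int_Yu_i(A_Y)\,d\mu\Big|\le C\ell^{2a^2}\mu(\Omega)\le C\ell^{2a^2+1-3a^2n}\to0 .$$
Apply Theorem \ref{T3} to $A^{(2)}$ with $\chi=\chi_Y$ and $\epsilon=\ell^{-2a(r+1)}$. In view of \eqref{sub}, we obtain $A^{(3)}$ with $L^i(A^{(3)})\ge L^i-o(1)$ for all $i$. It agrees with $A^{(2)}$ on $\Omega$, so it still satisfies \eqref{each}.

\smallskip
\textbf{Step 4: Making the $q$ gains add up.}
Take $\eta$ so small that $\sigma\ge e^{-\ell}$. Then $T^a\le e^\ell$. By (D2), the balls $B(f^sy,\sigma)$, $0\le s\le T$, are disjoint. Let $B=B(y,\delta)$. By (D1),
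\begin{equation}\label{shadow}
d(f^sx,f^sy)\le e^{-C_0\ell}\le\sigma/2\qquad(x\in B,\ 0\le s\le T).
\end{equation}
Call $t_1,\ t_1+3\ell,\ t_2,\ t_2+3\ell,\dots,\ t_q$ the cutting times. Let $\chi$ be the sum of the functions $\chi_{B(f^sy,\sigma)}$ over these $2q-1$ times, and consider $A^{(3)}\Phi_\xi(t\chi)$ with $\epsilon=\sigma^{r+1}$.

For $x\in B$ and $0\le s<T$, the value $\chi(f^sx)$ is $1$ at the cutting times and $0$ at all others. So the product of length $T$ starting at $x$ has the form in Lemma \ref{product}. Its factors $M_1,\dots,M_{2q-1}$ are the products of $A^{(3)}$ between the cuts. The $q$ odd factors have $\gamma_j\ge\Gamma\ell/3-2$, by \eqref{robust}, \eqref{each} and \eqref{shadow}. The even factors have $\gamma_j\ge0$.

Average the estimate of Lemma \ref{product} over $x\in B$, and apply Theorem \ref{T3} to the same family. By Markov's inequality, there is one parameter $(\xi,t)$ for which both errors are at most three times their bounds. The resulting cocycle $A^{(4)}$ satisfies
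$$L^i(A^{(4)})\ge L^i(A^{(3)})-Cq\sigma^n\log(1/\sigma)\ge L^i-o(1)$$
and
\begin{equation}\label{total}
\frac1{\mu(B)}\int_B\gamma_j(A^{(4)}_T)\,d\mu\ge q\Big(\frac{\Gamma\ell}3-2-C\log\frac1\sigma\Big)\ge\frac{q\Gamma\ell}4 .
\end{equation}
The last inequality holds for small $\eta$, independently of $q$, because $\log(1/\sigma)=6a^2(r+1)\eta\ell$.

\smallskip
\textbf{Step 5: Opening the gap.}
The sets $B,fB,\dots,f^TB$ are disjoint by \eqref{shadow}. By (D1), for small $\eta$,
$$\|\chi_B+\chi_B\circ f^{-T}\|_{C^r}\le T^C\delta^{-r}\le\delta^{-r-1}.$$
Apply Corollary \ref{crit} to $A^{(4)}$ with $\epsilon=\delta^{r+2}$. It gives a cocycle $A^{(5)}$ at $C^r$ distance $O(\delta)$, with $L^i(A^{(5)})\ge L^i-o(1)$ for all $i$. Since $\log(1/\epsilon)\le C\ell$, \eqref{total} yields
$$\Gamma_j(A^{(5)})\ge\mu(B)\,\ell\,\big(q\Gamma/4-C\big).$$
As $C$ does not depend on $q$, this is positive for large $q$.

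Finally $A^{(5)}\to A$ in $C^r$ as $\ell\to\infty$, and upper semicontinuity gives $L^i(A^{(5)})\to L^i$. Since $r$ was arbitrary, the proof is complete.\qed

\section{Isolated exponents}\label{S7}

\subsection{Proof of Proposition \ref{symp}}
We follow the regularization argument of \cite{Av,Xu}. Let $E$ have rank $2p$. Choose a smooth metric compatible with the form, and Borel orthonormal frames in which the form is given by $J$. The cocycle becomes a bounded Borel map $A$ into $\Sp(2p,\R)$ or $\HSp(2p)$. Let $\mathfrak g$ be the Lie algebra. We call a map $X\to\mathfrak g$ \emph{smooth} if it represents a smooth endomorphism of $E$. The constant map $J$ is smooth.

Fix $0<\varepsilon<1$. For $z\in\C$ and Borel $w:X\to\mathfrak g\oplus i\mathfrak g$ with $\|w\|_\infty<1/4$, put
$$\mathcal L(z,w)=L^p\big(A\,e^{\varepsilon(zJ+(1-z^2)w)}\big).$$
This function is subharmonic and locally bounded in $z$. Let $D$ be the upper half of the unit disc, and let $\omega$ be its harmonic measure at $i/2$.

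\smallskip
\textbf{Step 1: Regularization.}
The form $Q(v)=iv^*Jv$ has signature $(p,p)$ and is preserved by $A$. Along the flow of $zJ+(1-z^2)w$, its derivative is at least
$$2\big(\im z-\|\im((1-z^2)w)\|\big)|v|^2,$$
where the second imaginary part is taken relative to $\mathfrak g$. The coefficient is positive, uniformly in $x$, in two situations:
\begin{itemize}
\item $z\in D$ and $w$ takes values in $\mathfrak g$, since $|\im z^2|\le2\im z$;
\item $w$ is arbitrary, and either $z=i/2$ or $z$ lies on the open arc $\partial D\setminus\R$, where $|1-z^2|=2\im z$.
\end{itemize}
In these situations the cocycle maps the bounded domain of $Q$-positive $p$-planes into a compact subset. It contracts the Kobayashi metric, so its unstable plane is the uniform limit of the images of a fixed positive plane. Moreover, $\mathcal L$ is the integral of the logarithmic Jacobian along that plane. Hence $\mathcal L$ is harmonic in holomorphic parameters there, and continuous under almost everywhere convergence of $w$.

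For $w$ with values in $\mathfrak g$, the Poisson--Jensen formula \cite[Theorem 4.5.1]{Ra} gives
$$\Psi(w):=\int_{-1}^1\mathcal L(t,w)\,d\omega(t)=\mathcal L(i/2,w)-\int_{\partial D\setminus\R}\mathcal L(z,w)\,d\omega(z).$$
So $\Psi$ is continuous under almost everywhere convergence, and $s\mapsto\Psi(sw)$ is real-analytic on $[0,1]$.

\smallskip
\textbf{Step 2: A Borel map with $\Psi>0$.}
For an isotropic unit vector $v$, the matrix $w_v=vv^*-(Jv)(Jv)^*$ lies in $\mathfrak g$, has norm one and fixes $v$. Let $Y$ be a small ball. For $x\in Y$, the singular value decomposition provides an isotropic unit vector $v$, Borel in $x$, with $|A_Y(x)v|\ge1$. Until the orbit returns to $Y$, put $w(f^sx)=w_{v_s}/8$, where $v_s=A_s(x)v/|A_s(x)v|$. By Kac's formula,
$$\int_Yu_1\big((Ae^{\varepsilon w})_Y\big)\,d\mu\ge\varepsilon/8 .$$
Apply Theorem \ref{T3} with $\chi=1_Y$. Take the amplitude, in terms of $\varepsilon$ only, so small that the perturbed cocycles have the form $Ae^{\varepsilon w'}$ with $\|w'\|_\infty<1/4$. If $\mu(Y)$ is small, one of them has $\mathcal L(0,w')>0$.

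It follows that $\Psi(w')>0$. Otherwise $\mathcal L(t,w')=0$ for almost every $t\in(-1,1)$. Majorizing by the Poisson integrals in the two half discs, and using the sub-mean value inequality on small circles, would then give $\mathcal L(0,w')\le0$.

\smallskip
\textbf{Step 3: Conclusion.}
The map $w'$ is an almost everywhere limit of smooth maps of norm less than $1/4$. So $\Psi(w)>0$ for some smooth $w$, and by analyticity $\Psi(sw)>0$ for arbitrarily small $s>0$. Then $Ae^{\varepsilon(tJ+(1-t^2)sw)}$ has a positive exponent for some $t\in(-1,1)$. This cocycle is as $C^\infty$ close to $A$ as we wish, if first $\varepsilon$ and then $s$ are small.\qed

\subsection{Proof of Proposition \ref{cplx}}
Suppose, on the contrary, that for some $r\ge1$ all smooth cocycles $C^r$-close to $A$ have a single exponent. This property survives tensoring with a cocycle on a line bundle. Every line bundle on $\T^{n+1}$ is a suspension, so we may assume $c_1(\hat E)=0$. Then $\det E$ has a trivialization in which $\det A=e^\phi$ for a smooth function $\phi$. Dividing by $e^{\phi/p}$, we may assume $\det A=1$.

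Realize $E$ as the range of a projection $\pi(x)$ on a trivial bundle. After approximation, we may assume that $\pi$, $A$ and the trivialization of $\det E$ are real-analytic, still with $\det A=1$. They extend holomorphically to a strip around $\T^n$.

\smallskip
\textbf{Step 1: Polynomial growth.}
For small $y\in\R^n$, the map $\pi(x)$ identifies $E_{x+iy}$ with $E_x$. It turns $A(\cdot+iy)$ into a cocycle on $E$ that is $C^r$-close to $A$. Corollary \ref{crit} applies to the gaps of this cocycle: use unitary frames that are smooth on $B\cup f^TB$, and note that scalar factors do not affect gaps.

Take $T$ large, $B$ of radius $\delta=T^{-a}/3$, and $\epsilon=\delta^{r+1}$. The perturbed cocycle has a single exponent, so the mean over $B$ of each gap of $A_T(\cdot+iy)$ is at most $C\log T$. Summing the gaps and averaging over the centre of $B$, we get
$$\int_{\T^n}\log\big(\|A_T(x+iy)\|\,\|A_T(x+iy)^{-1}\|\big)\,dx\le C\log T .$$
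Both norms are bounded below, since $\det A=1$. Put $A_{-T}(z)=A_T(z-T\alpha)^{-1}$. The functions $\log^+\|A_{\pm T}(z)\pi(z)\|$ are plurisubharmonic, so the sub-mean value inequality gives, on a smaller strip,
\begin{equation}\label{poly}
\|A_T(z)\|\le(2+|T|)^C,\qquad T\in\Z .
\end{equation}

\smallskip
\textbf{Step 2: An almost invariant section.}
Let $(\mathcal Uw)(z)=A(z-\alpha)w(z-\alpha)$, and fix a holomorphic section $w\ne0$. For large $N$ put
$$v_\theta=\sum_{s\in\Z}e^{-|s|/N}e^{-is\theta}\,\mathcal U^sw .$$
Consecutive weights differ by at most $2N^{-1}e^{-|s|/N}$. With norms in $L^2(\T^n)$ and averages over $\theta\in[0,2\pi]$, Parseval's identity gives
$$\EE\|\mathcal Uv_\theta-e^{i\theta}v_\theta\|^2\le4N^{-2}\,\EE\|v_\theta\|^2,\qquad\EE\|v_\theta\|^2\ge\|w\|^2 .$$
So $\|v_\theta\|^2\ge\frac{N^2}8\|\mathcal Uv_\theta-e^{i\theta}v_\theta\|^2+\frac12\|w\|^2$ for some $\theta$. Put $v=v_\theta/\|v_\theta\|$. Then $\|\mathcal Uv-e^{i\theta}v\|\le3/N$, and $|v|\le N^C$ on the strip by \eqref{poly}. Cutting Fourier series at a large multiple of $\log N$, we find
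\begin{equation}\label{almost}
\|v\|_{C^r}\le(\log N)^C,\qquad\|\mathcal Uv-e^{i\theta}v\|_{C^r}\le N^{-1}(\log N)^C .
\end{equation}

In particular, $|v|\ge1/2$ on a ball of radius $(\log N)^{-C}$. By (D4), every $x$ enters this ball at a time $s\le(\log N)^C$. By \eqref{poly} and \eqref{almost},
$$|A_s(x)v(x)-e^{is\theta}v(x+s\alpha)|\le N^{-1}(\log N)^C .$$
Using \eqref{poly} once more, we conclude that $|v(x)|\ge(\log N)^{-C}$ for all $x$.

\smallskip
\textbf{Step 3: Separating one exponent.}
Let $\zeta=(1+N^{-1/2})e^{i\theta}$ and
$$A'(x)=A(x)+\frac{\big(\zeta v(x+\alpha)-A(x)v(x)\big)v(x)^*}{|v(x)|^2}.$$
By Step 2, $A'\to A$ in $C^r$ as $N\to\infty$. Since $A'(x)v(x)=\zeta v(x+\alpha)$, the number $\log|\zeta|$ is an exponent of $A'$. On the other hand,
$$\det A'(x)=\frac{\langle\zeta A(x)^{-1}v(x+\alpha),v(x)\rangle}{|v(x)|^2}=|\zeta|+O\big(N^{-1}(\log N)^C\big).$$
The sum of the $p\ge2$ exponents is therefore $(1+o(1))\log|\zeta|$, so they are not all equal. This contradiction proves the proposition.\qed

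\end{document}
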